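\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\var{{\rm var}}
\def\TP{{\rm TP}}
\def\BV{{\rm BV}}
\def\B{{\cal B}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\proof{\smallskip\noindent{\bf Proof.} }
\def\qed{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Random perturbations of piecewise expanding maps.\\
The limit of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} -- We determine the zero-noise behaviour of the
eigenvalues of randomly perturbed piecewise expanding one-dimensional maps,
with periodic turning points allowed. Outside an explicit disc the perturbed
spectrum splits asymptotically, with multiplicities, into the unperturbed
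spectrum and that of a local operator at the turning points. No true
eigenvalue is lost there, even when a uniform Lasota--Yorke inequality fails.
A finite computation with slopes gives the sharp bound on spurious eigenvalues
and a necessary and sufficient condition for spectral stability. For smooth
additive noise the splitting extends into the essential spectrum on functions
of bounded variation, down to the radius given by the expansion along the
orbits of the turning points. The tools are a Schur complement and a space of
functions with singularities on these orbits.

\section{Introduction}

Let $f$ be an expanding map of $X=[0,1]$ with Perron--Frobenius operator $P$.
We ask what becomes of the eigenvalues of $P$ when each iteration of $f$ is
followed by a random jump of size at most $\ep$, and $\ep\to0$.

\begin{definition}
The map $f$ is {\em piecewise $C^2$} if there is a finite set $\TP\ni0,1$ of
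{\em turning points} such that $f$ extends to a $C^2$ diffeomorphism on the
closure of each component of $X\setminus\TP$. A {\em germ} $v$ is a point of
$X$ together with a side from which it can be approached in $X$. Through
one-sided limits, $f$ maps germs to germs and has a derivative at each of
them. Put
$$D_n(v)=|(f^n)'(v)|,\qquad \lambda(v)=D_1(v),\qquad
  \Lambda_n=\sup_v 1/D_n(v).$$
The map is {\em piecewise expanding} (PE) if
$\theta:=\lim_n\Lambda_n^{1/n}<1$.
\end{definition}

Let $\BV$ be the space of complex functions of bounded variation on $X$. We
extend them by zero and use the variation over $\mathbb R$ as the norm. Thus
$\|h\|_1\le\|h\|_\infty\le\frac12\var(h)$, and $\var(h1_I)\le\var(h)$ for every
interval $I$. The essential spectral radius of $P$ on $\BV$ is $\theta$
\cite{Ke2}. We write $\Sigma(\cdot)$ for the spectrum and count eigenvalues
with algebraic multiplicity.

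The noise is a family of Markov kernels $Q_\ep$ acting on densities, and the
perturbed operator is $P_\ep=Q_\ep P$. We call the family {\em admissible} if
it satisfies the three conditions of Blank and Keller \cite{BK98}:
\begin{align}
 &Q_\ep(x,A)=0\quad\hbox{if }{\rm dist}(x,A)>\ep, \label{loc}\\
 &\|Q_\ep h-h\|_1\le d(\ep)\var(h),\quad\hbox{where }d(\ep)\to0,\label{small}\\
 &\var(Q_\ep h)\le\var(h)+C\|h\|_1. \label{reg}
\end{align}
Ulam's finite Markov chain approximations belong to this class \cite{BK97}.

The main theorem of \cite{BK98} concerns maps without periodic turning points.
It says that accumulation points of eigenvalues of $P_\ep$ in $\{|z|>\theta\}$
are eigenvalues of $P$. Convolutions had been treated earlier in \cite{BY}.
Keller and Liverani \cite{KL} added the converse, equality of multiplicities
and H\"older rates, for any family satisfying a uniform Lasota--Yorke
inequality. Two restrictions remain in this theory.

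The first is the uniform inequality itself. With periodic turning points it
is available at the rate $2/\inf|f'|$ \cite{Ke1}, and at some rate below $1$
for special noises \cite{BK97}. It can also fail at every rate below $1$,
because the noise may create a trap \cite{Ke1,BK97}. Work on this case has
concentrated on invariant densities and on eigenvalues tending to $1$ for
W-shaped maps \cite{EG,Li,LG}. The most general treatment we know is the recent
paper \cite{BKo} on deterministic perturbations at fixed turning points. The
second restriction is $|z|>\theta$. Piecewise smooth maps may have resonances
of smaller modulus \cite{BCJ}, and the results above say nothing about them.
We remove the first restriction for all admissible noises, and relax the second
for smooth additive noise.

\begin{definition}
Draw an arrow $x\to x'$ of weight $1/\lambda(v)$ for each germ $v$ at $x$ whose
image is a germ at $x'$. A turning point is {\em periodic} if it lies on a
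cycle of this graph. Let $V\supset\TP$ be the finite set of points lying on
paths from $\TP$ to $\TP$, and $\cV$ the set of germs at points of $V$. Let
$\theta_V$ be the largest geometric mean of the weights along a cycle in $V$
(zero if there is no cycle), and put $\theta_*=\max(\theta,\theta_V)$.
\end{definition}

Note that $\theta_*\le1/\inf|f'|$, and that $\theta_*=\theta$ if $|f'|$ is
constant. For any germ $v$ define
\begin{equation}\label{kappa}
 \kappa_v=2\sum_{n\ge1}\frac1{D_n(v)},\qquad\hbox{so that}\qquad
 \lambda(v)\kappa_v=\kappa_{fv}+2 .
\end{equation}
For $v\in\cV$ let $J_v$ be the open interval of length $\kappa_v\ep$ adjacent
to the base point of $v$, on the side $v$. The set $J=V\cup\bigcup_vJ_v$
consists of one {\em window} around each point of $V$. The {\em local operator}
$L_\ep$ is the restriction of $1_JP_\ep$ to functions supported in $J$.

\begin{theorem}\label{main}
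Let $f$ be any PE map and let $(Q_\ep)$ be admissible.

\noindent{\rm(a)} For $\tau>\theta_*$ and small $\ep$, the spectra of $P_\ep$
and $L_\ep$ in $\{|z|\ge\tau\}$ consist of eigenvalues whose total multiplicity
is bounded uniformly in $\ep$. For every continuous $\varphi$ with compact
support in $\{|z|>\theta_*\}$,
\begin{equation}\label{split}
 \sum_{r\in\Sigma(P_\ep)}\varphi(r)-\sum_{r\in\Sigma(L_\ep)}\varphi(r)
 \ \longrightarrow\ \sum_{r\in\Sigma(P)}\varphi(r)\qquad(\ep\to0).
\end{equation}
{\rm(b)} Let $U\subset\{|z|>\theta_*\}$ be a closed disc whose boundary stays
at a positive distance from $\Sigma(P)$ and $\Sigma(L_\ep)$. The spectral
projections of $P_\ep$ and $P$ for $U$ satisfy
$\|\Pi_\ep-\Pi\|_{\BV\to L^1}\le Cd(\ep)^\eta$ for some $\eta>0$. If
$U\cap\Sigma(L_\ep)=\emptyset$, then the $L^1$-normalized eigenfunctions of
$P_\ep$ with eigenvalues in $U$ are bounded in $\BV$, and their $L^1$ limit
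points are eigenfunctions of $P$.
\end{theorem}

Thus every eigenvalue of $P$ in $\{|z|>\theta_*\}$ survives with its full
multiplicity, and all additional ones can be read off from the windows. For
Ulam's method with cells of length comparable to $\ep$, the operator $L_\ep$
has bounded rank. Without periodic turning points $\theta_*=\theta$ and $L_\ep$
is nilpotent, so we recover \cite{BK98} and its sharpening by \cite{KL}.

Call the spectrum {\em stable outside $t$} if the assertions on $P_\ep$ in (a)
hold with $t$ in place of $\theta_*$ and without the sum over $\Sigma(L_\ep)$.
Let $s$ select one germ $s(x)$ at each $x\in V$. Define a matrix and a number by
$$W_s(x',x)=\sum_{v\ {\rm at}\ x,\ fv=s(x')}\frac1{\lambda(v)}\quad(x,x'\in V),
 \qquad \rho=\max_s\,(\hbox{spectral radius of }W_s).$$
Selecting the arriving germs along a simple cycle shows that $\rho\ge\theta_V$.

\begin{theorem}\label{sharp}
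Let $f$ be a PE map.

\noindent{\rm(a)} For every admissible family the spectrum is stable outside
$\max(\theta,\rho)$.

\noindent{\rm(b)} Every $t$ with $\theta_*<t<\min(1,\rho)$ is a limit of
eigenvalues of $P_\ep$ for some admissible family.

\noindent{\rm(c)} If $\theta_V>\theta$, then for some admissible family the
essential spectral radius of $P_\ep$ is at least $\theta_V-o(1)$.

\noindent Hence the spectrum is stable outside $\theta$ for all admissible
families if and only if $\rho\le\theta$.
\end{theorem}

Part (c) shows that $\theta_*$ cannot be lowered in Theorem~\ref{main}.

For the last result let $X$ be the circle and let $\TP$ be finite and nonempty.
Assume that $\theta<1$, and that $f$ is $C^\infty$ with nonvanishing derivative
up to the ends of each arc of $X\setminus\TP$. The graph and the windows are
defined as before. Let $Q_\ep$ be convolution with $\ep^{-1}q(\cdot/\ep)$,
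where $q$ is a $C^\infty$ probability density supported in $[-1,1]$. Put
$$\theta_c=\max_{v\ {\rm at}\ \TP}\ \limsup_{n\to\infty}D_n(v)^{-1/n}\le\theta .$$
Let $J_*$ be the disjoint union of the windows, each centred at $0$ and
magnified by $1/\ep$. Define a compact operator $L_*$ on $L^\infty(J_*)$ as
follows. Its kernel from a point $y$ on the side $v$ to a point $y'$ in the
window at the base point of $fv$ is $q(y'-f'(v)y)$. All other values of the
kernel are zero.

\begin{theorem}\label{inside}
In this setting the $L^1$-valued functions $z\mapsto\sum_{n\ge0}z^{-n-1}P^ng$,
$g\in C^\infty$, extend meromorphically to $\{|z|>\theta_c\}$. Call their poles
{\em resonances}, the multiplicity being the dimension of the span of the
residues. In $\{|z|>\theta\}$ these are the eigenvalues of $P$ on $\BV$. For
every continuous $\varphi$ with compact support in $\{|z|>\theta_c\}$,
$$\sum_{r\in\Sigma(P_\ep)}\varphi(r)\ \longrightarrow
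  \sum_{{\rm resonances}\ r}\varphi(r)+\sum_{r\in\Sigma(L_*)}\varphi(r)
  \qquad(\ep\to0).$$
Without periodic turning points the last sum vanishes, and the limit does not
depend on $q$.
\end{theorem}

The meromorphic extension is essentially due to Butterley, Canestrari and Jain
\cite{BCJ}. They also show that the orbits of discontinuities obstruct a
further reduction of the essential spectrum of $P$. The new assertion is the
convergence under noise. We do not prove that $\theta_c$ is optimal for it.

The proof of Theorem~\ref{main} starts from the fact that the uniform inequality
is restored once the windows are treated as holes.

\begin{proposition}\label{LYBV}
Let $f$ be PE, $(Q_\ep)$ admissible and $\theta<\tau_0<1$. Put
$H_\ep=(1-1_J)P_\ep$ and $H_0=P$. In the norm of $\BV$, for all small
$\ep\ge0$ and all $n$,
\begin{equation}\label{LY}
 \|H_\ep^nh\|\le C\tau_0^n\|h\|+C\|h\|_1 .
\end{equation}
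\end{proposition}

Separating a neighbourhood of the turning points, and using that an orbit which
leaves it cannot return soon, are ideas of \cite{BK97}. There both parts are
required to contract. We ask nothing of this kind from the local part, and
show that the two parts decouple spectrally.

Section~2 proves Theorem~\ref{main}. Section~3 constructs the unstable
perturbations and proves Theorem~\ref{sharp}. Section~4 proves
Theorem~\ref{inside}. Constants $C$ never depend on $\ep$ or on the number $N$
of iterations. Constants $C_N$ may depend on $N$.

\section{Proof of the splitting result}

Define $J'\supset J$ like $J$, with $\kappa_v+\frac12$ in place of $\kappa_v$.
A {\em pseudo-orbit} is a sequence with $|y_{n+1}-f(y_n)|\le\ep$. It
{\em follows} a germ $v$ if $y_n$ is near the base point of $f^nv$ and is not
separated from this germ by a turning point. By (\ref{loc}), $P_\ep$ transports
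mass only along pseudo-orbits. By the definition of $V$, a path of the graph
that leaves $V$ never returns to it.

\begin{lemma}\label{escape}
Given $N$ there is $\delta_N>0$ such that the following holds for small $\ep$.

\noindent{\rm(i)} Let $v\in\cV$, and let $y_0$ lie on the side $v$ at a distance
between $\kappa_v\ep$ and $\delta_N$ from its base point. Then every
pseudo-orbit from $y_0$ follows $v$ up to time $N$, and
$y_1,\dots,y_N\notin J'$.

\noindent{\rm(ii)} If $y_0\in J'$ and $y_1\notin J$, then
$y_2,\dots,y_{N+1}\notin J'$.
\end{lemma}

\proof By monotonicity and (\ref{kappa}), $f(y_0)$ lies on the side $fv$ at
distance at least $(\kappa_{fv}+2)\ep-O(\ep^2)$. So $y_1$ lies on that side at
distance more than $(\kappa_{fv}+\frac12)\ep$. Repeat this $N$ times. All
distances stay below $C_N\delta_N$, and the finitely many base points outside
$V$ are at a positive distance from $V$. This proves (i).

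In (ii), $y_1$ is within $C\ep$ of the base point $x'$ of $fv$ for some
$v\in\cV$. If $x'\in V$, apply (i). Otherwise the orbit of $x'$ avoids $V$, and
the pseudo-orbit stays within $C_N\ep$ of it. \qed

\noindent{\bf Proof} of Proposition~\ref{LYBV}. Let $E=1-1_J$, with $E=Q_0=1$
for $\ep=0$. Since $H_\ep^{n+1}=E(P_\ep E)^nP_\ep$, it suffices to treat
$P_\ep E$. If $u$ is supported in an interval $I$ within one closed branch, the
product rule and (\ref{reg}) give
\begin{equation}\label{onestep}
 \var(P_\ep u)\le\sup_I|f'|^{-1}\,\var(u)+C\|u\|_1 .
\end{equation}
Fix $N$ and $x\in X$, and let $h$ be supported in a small neighbourhood of $x$.
As long as the orbit of $x$ avoids $V$, the factor $E$ acts trivially and
(\ref{onestep}) applies. If the orbit meets $V$ before time $N$, then at the
first such time $E$ cuts the function into at most two one-sided pieces. This
at most doubles the total variation. By Lemma~\ref{escape}(i) each piece then
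follows a germ and is not cut again, so (\ref{onestep}) applies to it. In every
case the itinerary is that of a germ at $x$. For a small enough neighbourhood
and small $\ep$ we therefore have
$$\var((P_\ep E)^Nh)\le3\Lambda_N\var(h)+C_N\|h\|_1 .$$
Cover $X$ by finitely many such neighbourhoods and take a subordinate smooth
partition of unity $(\phi_i)$. Then
$\sum_i\var(\phi_ih)\le\var(h)+C_N\|h\|_1$, so the displayed inequality holds
for all $h$. Choose $N$ with $3\Lambda_N\le\tau_0^N$ and iterate. \qed

We use two known facts. First, for bounded operators $A$ and $B$, the products
$AB$ and $BA$ have the same nonzero spectrum and multiplicities, and
\begin{equation}\label{AB}
 (z-BA)^{-1}=z^{-1}\big(1+B(z-AB)^{-1}A\big).
\end{equation}
The second is the theorem of Keller and Liverani
\cite[Theorem 1, Corollary 1]{KL}, combined with \cite{He}. Let a Banach space
$\B$ be compactly embedded in $L^1$. Let $H_\ep$, $\ep\ge0$, be
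$L^1$-contractions which satisfy (\ref{LY}) on $\B$ and
$\|H_\ep-H_0\|_{\B\to L^1}\to0$. Then the spectrum of $H_0$ in
$\{|z|>\tau_0\}$ consists of isolated eigenvalues of finite multiplicity. On
any closed set $\Omega\subset\{|z|>\tau_0\}\setminus\Sigma(H_0)$ the resolvents
of $H_\ep$ exist and are uniformly bounded for small $\ep$. For a disc in
$\{|z|>\tau_0\}$ with boundary in $\Omega$, the spectral projections of $H_\ep$
and $H_0$ then have equal rank.

The next statement is the decoupling. It will also serve in Section~4.

\begin{proposition}\label{schur}
Let $\B$ be embedded continuously in $L^\infty$ and compactly in $L^1$. Let
$\chi:X\to[0,1]$ equal $1$ on $J$ and $0$ outside $J'$. Assume that $P$,
$P_\ep$ and multiplication by $\chi$ are uniformly bounded on $\B$, that
$\|P_\ep-P\|_{\B\to L^1}\le d(\ep)\to0$, and that $H_\ep=(1-\chi)P_\ep$ and
$H_0=P$ satisfy (\ref{LY}) with $\tau_0<1$. Let $M_\ep$ be the restriction of
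$\chi P_\ep$ to $\B_\ep=\{h\in\B:h=0\hbox{ where }\chi=0\}$.

Suppose that, along a sequence $\ep\to0$, the resolvents of $M_\ep$ are
uniformly bounded on a closed set
$\Omega\subset\{|z|>\tau_0\}\setminus\Sigma(P)$. Then so are those of $P_\ep$,
for small $\ep$. For a closed disc $U\subset\{|z|>\tau_0\}$ with
$\partial U\subset\Omega$, the spectral projections satisfy
$${\rm rank}\,\Pi(P_\ep)={\rm rank}\,\Pi(P)+{\rm rank}\,\Pi(M_\ep),\qquad
 \|\Pi(P_\ep)-\Pi(P)\|_{\B\to L^1}\le Cd(\ep)^\eta $$
for some $\eta>0$.
\end{proposition}

\proof Write $H=H_\ep$ and $M=\chi P_\ep$. We have
$\|H-P\|_{\B\to L^1}\le d(\ep)+C\ep$, so the Keller--Liverani theorem applies to
$H$. For $t\in[0,1]$ consider
$$T_t=\begin{pmatrix}H&tH\\ M&M_\ep\end{pmatrix}
 \qquad\hbox{on }\B\oplus\B_\ep .$$
With $Ah=(Hh,Mh)$ and $B(g,u)=g+u$ we have $T_1=AB$ and $P_\ep=BA$. The Schur
complement of $z-H$ in $z-T_t$ is
$$z-M_\ep-tM(z-H)^{-1}H\qquad\hbox{on }\B_\ep .$$
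Fix $N$ and let $u\in\B_\ep$. For small $\ep$, Lemma~\ref{escape}(ii) gives
$MH^nu=0$ for $1\le n\le N$. Hence
$$M(z-H)^{-1}Hu=z^{-N}M(z-H)^{-1}H^{N+1}u .$$
Since $\|u\|_1\le C\ep\|u\|$, (\ref{LY}) bounds the norm of the right side by
$C|z|^{-N}(\tau_0^N+\ep)\|u\|$. Letting $\ep\to0$ and then $N\to\infty$, we see
that
$$\|M(z-H)^{-1}H\|_{\B_\ep\to\B_\ep}\to0\quad\hbox{uniformly on }\Omega .$$
So $z-T_t$ has a uniformly bounded inverse for $z\in\Omega$ and $t\in[0,1]$.
By (\ref{AB}) the same is true of $z-P_\ep$. The spectral projection of $T_t$
for $U$ is continuous in $t$, so its rank is constant. The operator $T_0$ is
triangular with diagonal entries $H$ and $M_\ep$. This proves the rank formula.

For $z\in\partial U$ and $\|h\|\le1$ we have
$$(z-P_\ep)^{-1}h-(z-P)^{-1}h=(z-P)^{-1}u,\qquad
 u=(P_\ep-P)(z-P_\ep)^{-1}h,$$
where $\|u\|\le C$ and $\|u\|_1\le Cd(\ep)$. Take $\tau\in(\tau_0,1)$ with
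$\tau\le|z|$ on $\partial U$. The identity
$(z-P)^{-1}=\sum_{j<n}z^{-j-1}P^j+z^{-n}(z-P)^{-1}P^n$ and (\ref{LY}) give
$\|(z-P)^{-1}u\|_1\le C\tau^{-n}(d(\ep)+\tau_0^n)$. Choose $n$ with
$\tau_0^n\asymp d(\ep)$ and integrate over $\partial U$. This gives the last
claim with $\eta=\log(\tau/\tau_0)/\log(1/\tau_0)$. \qed

It remains to control the resolvent of $L_\ep$ on $\BV$. For this we localize
(\ref{reg}).

\begin{lemma}\label{localreg}
Let $I$ be the interior of a window and $I'=(a,b)$ its $\ep$-neighbourhood in
$\mathbb R$. Uniformly in $g\in\BV$,
$$\var_I(Q_\ep g)\le\var_{I'}(g)+o(1)\var(g),\qquad
 \sup_I|Q_\ep g|\le(1+o(1))\sup_{I'}|g| .$$
\end{lemma}

\proof Put $\delta=(d(\ep)+\ep)^{1/2}$. Let $\tilde g$ equal $g$ on $I'$,
$g(a+)$ on $(a-\delta,a)$, $g(b-)$ on $(b,b+\delta)$, and zero elsewhere. This
function vanishes outside $X$, also for the windows at $0$ and $1$. We have
$$\var(\tilde g)=\var_{I'}(g)+|g(a+)|+|g(b-)|\le2\var(g),\qquad
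 \|\tilde g\|_1=o(1)\var(g).$$
By (\ref{loc}), $Q_\ep\tilde g=Q_\ep g$ on $I$. By (\ref{small}), the means of
$Q_\ep\tilde g$ over the two added intervals are within $2\delta\var(g)$ of
$g(a+)$ and $g(b-)$. Therefore
$$\var(Q_\ep\tilde g)\ge\var_I(Q_\ep g)+|g(a+)|+|g(b-)|-4\delta\var(g).$$
Comparison with (\ref{reg}) for $\tilde g$ gives the first claim. The second
follows from positivity and
$2\|Q_\ep1_{I'\cap X}\|_\infty\le\var(Q_\ep1_{I'\cap X})\le2+C\ep$. \qed

The following determinant is in the spirit of kneading theory \cite{MT}.

\begin{lemma}\label{det}
Let $\tau>\theta_V$. For small $\ep$ there are uniformly bounded holomorphic
functions $\Delta_\ep$ on $\{|z|>\tau\}\cup\{\infty\}$ with
$\Delta_\ep(\infty)=1$ and the following properties. The spectrum of $L_\ep$ in
$\{|z|>\tau\}$ consists of eigenvalues, which are the zeros of $\Delta_\ep$
with their multiplicities. Moreover $\|(z-L_\ep)^{-1}\|\le C/|\Delta_\ep(z)|$.
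\end{lemma}

\proof Let $h(v)$ be the limit of $h$ at the germ $v$, and let
$\pi h=\sum_{v\in\cV}h(v)1_{J_v}$. This is a uniformly bounded projection. Put
$G=(1-\pi)L_\ep(1-\pi)$. Fix $\tau'\in(\theta_V,\tau)$. For $x\in V$ let
$\omega_x$ be the maximum, over paths in $V$ starting at $x$, of the product of
the weights divided by $(\tau')^{\rm length}$. The empty path is included, so
$1\le\omega_x<\infty$. For an arrow $x\to x'$ in $V$ given by $v$ we have
$\omega_{x'}/\lambda(v)\le\tau'\omega_x$. On $\ker\pi$ the norm
$$|h|_\omega=\sum_{x\in V}\omega_x\sum_{v\ {\rm at}\ x}\var_{J_v}(h)$$
is equivalent to $\var(h)$, uniformly in $\ep$.

Let $h\in\ker\pi$, and let $I,I'$ be as in Lemma~\ref{localreg} for the window
at $x'$. On $I'$ the function $Ph$ is the sum of the terms $P(h1_{J_v})$ with
$fv$ based at $x'$. Such a term has no jump at $x'$, because $h(v)=0$. By
(\ref{kappa}) the far end of $f(J_v)$ lies outside $I'$. So the variation of
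the term on $I'$ is at most $(1/\lambda(v)+O(\ep))\var_{J_v}(h)$.
Lemma~\ref{localreg} now gives $|Gh|_\omega\le(\tau'+o(1))|h|_\omega$. Hence
$R(z)=(z-G)^{-1}$ is uniformly bounded for $|z|>\tau$.

The difference $L_\ep-G=\pi L_\ep+(1-\pi)L_\ep\pi$ factors as $K_1K_2$ through
$\mathbb C^{2|\cV|}$, with uniformly bounded factors. Put
$\Delta_\ep(z)=\det(1-K_2R(z)K_1)$. Then
$$(z-L_\ep)^{-1}=R+RK_1(1-K_2RK_1)^{-1}K_2R ,$$
which gives the resolvent bound by Cramer's rule. The claim on multiplicities
is the Weinstein--Aronszajn formula \cite[IV.6]{Ka}. \qed

\noindent{\bf Proof} of Theorem~\ref{main}. It suffices to show that every
sequence $\ep\to0$ has a subsequence along which the assertions hold. Fix
$\tau>\theta_*$. By Montel's theorem we may assume that $\Delta_\ep\to\Delta$
locally uniformly on a neighbourhood of $\{|z|\ge\tau\}\cup\{\infty\}$, with
$\Delta(\infty)=1$. Let $Z$ be the finite set of zeros of $\Delta$ and
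eigenvalues of $P$ in $\{|z|\ge\tau\}$. Decreasing $\tau$ slightly, we may
assume that $Z$ misses the circle $|z|=\tau$.

Remove small disjoint open discs around the points of $Z$ from
$\{|z|\ge\tau\}$, and call the remainder $\Omega$. By Lemma~\ref{det} the
resolvents of $L_\ep$ are uniformly bounded on $\Omega$. By
Proposition~\ref{LYBV} we can apply Proposition~\ref{schur} with $\B=\BV$,
$\chi=1_J$, $M_\ep=L_\ep$ and $\theta<\tau_0<\min(\tau,1)$. So $P_\ep$ has no
spectrum in $\Omega$, and the multiplicities add up in each disc. By Hurwitz's
theorem the multiplicity of $L_\ep$ in a disc is the order of $\Delta$ at its
centre. The discs are arbitrarily small, so (a) follows.

In (b), Hurwitz's theorem shows that $\partial U$ misses $Z$, so
Proposition~\ref{schur} gives the estimate for $\Pi_\ep-\Pi$. If
$U\cap\Sigma(L_\ep)=\emptyset$, the two projections have equal rank. Let
$(e_i)$ be a basis of the range of $\Pi$. The functions $\Pi_\ep e_i$ are
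bounded in $\BV$ and tend to $e_i$ in $L^1$. They therefore form a basis of the
range of $\Pi_\ep$, and on this range the $L^1$ and $\BV$ norms are uniformly
equivalent. By (\ref{small}) we may pass to $L^1$ limits in the eigenvalue
equation. \qed

\section{Instability at periodic turning points}

\subsection{The bound on spurious eigenvalues}

Let $L_\ep h=zh$ with $h\ne0$, and let $a_x$ be the supremum of $|h|$ on the
window at $x$. We bound $Ph$ separately on each side of $x'$ and use
Lemma~\ref{localreg}. This gives
$$|z|\,a_{x'}\le(1+o(1))\max_{v'\ {\rm at}\ x'}\
 \sum_{x\in V}\ \sum_{v\ {\rm at}\ x,\ fv=v'}\frac{a_x}{\lambda(v)} .$$
Let $s(x')$ be a maximizing germ. Then $|z|a\le(1+o(1))W_sa$ componentwise,
with $a\ge0$ and $a\neq0$. Hence $|z|\le(1+o(1))\rho$. Since
$\max(\theta_*,\rho)=\max(\theta,\rho)$, Theorem~\ref{main} yields
Theorem~\ref{sharp}(a).

\subsection{Creation of eigenvalues}

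For each interior point $x\in V$ take a smooth cutoff $0\le\phi_x\le1$ equal to
$1$ near $x$. Choose the supports disjoint and inside $(0,1)$. Given shifts
$|t_x|\le\ep$ and $p\in[0,1]$, put
\begin{equation}\label{shift}
 Q_\ep h=\Big(1-p\sum_x\phi_x\Big)h+p\sum_x(\phi_xh)(\cdot-t_x).
\end{equation}
Translations preserve variation, and the coefficients form a smooth partition
of unity. So these kernels are admissible, with constants independent of $p$
and of the shifts.

Let $\theta_*<t<\min(1,\rho)$. Choose $s$ attaining $\rho$ and a nonzero row
vector $\ell\ge0$ with $\ell W_s=\rho\ell$. For $v\in\cV$ put
$b_v=\ell_{x'}/(\rho\lambda(v))$ if $fv=s(x')$ for some $x'\in V$, and $b_v=0$
otherwise. Then $\sum_{v\ {\rm at}\ x}b_v=\ell_x$. For a small fixed $c>0$ let
$I_v\subset J_v$ be the interval of length $c\ep b_v$ adjacent to the base
point of $v$. The intervals at $x$ form an interval $I_x$ of length
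$c\ep\ell_x$. Let $t_x$ move $x$ to that end of $I_x$ from which the direction
$s(x)$ points into $I_x$. At $0$ and $1$ no shift is needed. Put
$I=\bigcup_xI_x$.

Take $p=1$ first, and replace $f$ on each $I_v$ by its linearization. If
$b_v>0$, the shifted image of $I_v$ starts at an end of $I_{x'}$, points into
it, and has length $|I_{x'}|/\rho$. It covers $I_{x'}$ when $\rho\le1$ and lies
inside $I_{x'}$ when $\rho\ge1$. So the fraction of $I$ that stays in $I$ for
$n$ steps is $\min(1,\rho)^n$. After magnification by $1/\ep$ the true map
converges to the linearized one, and almost every orbit of the latter avoids
the base points. Hence, for each $n$,
$$\liminf_{\ep\to0}\ \ep^{-1}\!\int L_\ep^n1_I\ \ge\
 c\Big(\sum_x\ell_x\Big)\min(1,\rho)^n .$$
On the other hand $\int L_\ep^n1_I\le C\ep\|L_\ep^n\|$.

Suppose that the spectral radius of $L_\ep$ were at most $t$ along a sequence
$\ep\to0$. Fix $t'\in(t,\min(1,\rho))$. Lemma~\ref{det}, with the theorems of
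Montel and Hurwitz, would bound the resolvents on $|z|=t'$ along a subsequence.
Then $\|L_\ep^n\|\le C(t')^n$, a contradiction. So for $p=1$ and small $\ep$
the spectral radius exceeds $t$.

For $p=0$ there is no noise, and $L_\ep$ sends $J_v$ only into $J_{fv}$. Its
spectral radius on $L^\infty$ is then at most $\theta_V+o(1)$. By
Lemma~\ref{det} the same is true on $\BV$. That lemma also shows that the
spectrum outside any fixed radius $t_0\in(\theta_*,t)$ consists of isolated
eigenvalues of finite multiplicity, for all $p$ and small $\ep$. So the maximum
of $t_0$ and the spectral radius is continuous in $p$. Choose $p=p(\ep)$ for
which the spectral radius equals $t$.

Then $t$ is itself an eigenvalue. Indeed, let $L_\ep h=zh$ with $|z|=t$ and
$h\ne0$. For $\sigma>1$, positivity gives
$$\frac{|h|}{(\sigma-1)t}=|(\sigma z-L_\ep)^{-1}h|\le(\sigma t-L_\ep)^{-1}|h| ,$$
so the resolvent is unbounded near $t$. Theorem~\ref{main} now yields
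Theorem~\ref{sharp}(b).

\subsection{Creation of essential spectrum}

Suppose $\theta_V>\theta$. Take a simple cycle $x_0,\dots,x_{l-1}$ with
geometric mean $\theta_V$, whose arrows are given by germs $v_i$. It contains
an interior point, since otherwise the $v_i$ would form a periodic orbit of
germs and $\theta_V\le\theta$. For interior $x_i$ let $y_i$ lie on the side
$v_i$ at distance $c\ep$. For $x_i\in\{0,1\}$ put $y_i=f(y_{i-1})$. Use
(\ref{shift}) with $p=1$ and $t_{x_i}=y_i-f(y_{i-1})$, where $c$ is so small
that $|t_{x_i}|\le\ep$. The mechanism is that of the example in
\cite[Section 2.3]{BK97}.

Near the points $y_i$ the perturbed system is deterministic. They form a
periodic orbit whose multiplier has modulus $\mu^{-l}$, with
$\mu=\theta_V+o(1)$. Let $h_m$ be the indicator of $(y_0,y_0+1/m)$. For fixed
$n$ the functions $P_\ep^{nl}h_m$ have shrinking supports, on which their
values tend to $\mu^{nl}$ as $m\to\infty$. So a subsequence of them is
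$\frac12\mu^{nl}$-separated in $\BV$, while $\var(h_m)=2$. By Nussbaum's
formula \cite{Nu}, the essential spectral radius is the growth rate of the
measure of noncompactness of the iterates. It is therefore at least $\mu$,
which proves (c).

Finally, if $\rho\le\theta$ then (a) gives stability outside $\theta$. If
$\rho>\theta$, then either (c) applies, or $\theta_*=\theta$ and (b) applies
with some $t\notin\Sigma(P)$. This completes the proof of
Theorem~\ref{sharp}. \qed

\noindent{\bf Example} 1. Suppose the only cycle in $V$ is the orbit of a fold
$x_0$ of period $l$, with one-sided slopes of moduli $\lambda_\pm$, and that
$f$ is smooth at the other points $x_i$ of the orbit. Then
$$\rho^{\,l}=\Big(\frac1{\lambda_-}+\frac1{\lambda_+}\Big)
 \prod_{i=1}^{l-1}|f'(x_i)|^{-1}.$$
For $l=1$ the condition $\rho<1$ is the harmonic mean condition known from the
stability of invariant densities \cite{EG,Li,BKo}. The whole isolated spectrum
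is stable for all admissible noises exactly when $\rho\le\theta$. So a periodic
fold is harmless if its orbit expands sufficiently faster than the weakest
orbits of $f$.

\section{Stability inside the essential spectrum}

We now work on the circle under the assumptions of Theorem~\ref{inside}.
Lemma~\ref{escape} and Proposition~\ref{schur} hold there with the same proofs.
Take $\chi$ smooth, with $|\chi^{(j)}|\le C\ep^{-j}$ for the orders used below.
For $\ep=0$ put $\chi=0$ and $Q_0=1$. Let $m$ bound the number of preimages of
a point. Fix $\theta_c<\tau_1<\tau_0<1$, and then $k\ge1$ with
$m\theta^{k+1}<\tau_1$. Constants may depend on these choices.

\subsection{A space that tolerates smoothed jumps}

Weights growing along the orbits of singular points appear in \cite{BV,BCJ}.
Noise turns a jump into a layer of width $\ep$, which $f$ then stretches. We
therefore need a norm that treats all widths alike. For $a\in X$ let $\cS_a$ be
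the space of $u\in C^k(X\setminus\{a\})$ with
$$\|u\|_a=\max_{0\le j\le k}\ \sup_{x\ne a}|x-a|^j|u^{(j)}(x)|<\infty .$$
It is an algebra containing $C^k(X)$. For a germ $v$, $\cS_v$ and $\|\cdot\|_v$
refer to its base point. Let $\zeta_{a,t}$ be a smooth cutoff, equal to $1$ on
$B(a,t/2)$ and supported in $B(a,t)$, with $j$-th derivative $O(t^{-j})$. If
$|a-b|=d>0$, then
\begin{equation}\label{cut}
 \|\zeta_{a,d/2}u\|_a+\|(1-\zeta_{a,d/2})u\|_b\le C\|u\|_a ,
\end{equation}
because $|x-b|\le5|x-a|$ on the support of the second function.

\begin{lemma}\label{maps}
The following hold with bounds independent of $a$ and $\ep$.

\noindent{\rm(i)} $|(Q_\ep u)^{(j)}(x)|\le C\|u\|_a(|x-a|+\ep)^{-j}$ for
$j\le k$.

\noindent{\rm(ii)} Multiplication by $\chi$ maps $\cS_a$ into
$\cS_a+\sum_{x\in V}\cS_x$.

\noindent{\rm(iii)} $P$ maps $\cS_a$ into $\sum_v\cS_{fv}$, where $v$ runs over
$\cV$ and the germs at $a$.
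\end{lemma}

\proof For (i), differentiate $u$ if $|x-a|\ge2\ep$, and the kernel otherwise.

For (ii), write $\chi=\sum_{b\in V}\chi_b$ with $\|\chi_b\|_b\le C$. If
$b\ne a$, split $u$ by (\ref{cut}). On the support of the first piece
$|x-b|\ge|x-a|$, so its product with $\chi_b$ lies in $\cS_a$. The product of
the second piece with $\chi_b$ lies in $\cS_b$.

For (iii), apply (\ref{cut}) with the nearest turning point if $a\notin\TP$,
and then a fixed smooth partition of unity into short arcs. Each resulting
piece is of one of three kinds. It lies in $\cS_a$ and is supported off $\TP$,
or it is a $C^k$ function supported off $\TP$, or it lies in $\cS_b$ and is
supported near some $b\in\TP$. Split pieces of the last kind into their two
sides. On every piece $P$ is now a smooth change of variables with a smooth
weight, and this preserves the bounds. \qed

For $\alpha=(v,n)$ with $v\in\cV$ and $n\ge0$, let $a_\alpha$ be the base point
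of $f^nv$, and put $w_\alpha=\tau_1^nD_n(v)$. Every germ in $\cV$ is eventually
mapped to a germ at $\TP$, and $\tau_1>\theta_c$. So $w_\alpha\to\infty$ as
$n\to\infty$, and $\inf w_\alpha>0$. Let $\B$ be the space of functions with
finite norm
$$\|h\|=\inf\Big\{\sum_\alpha w_\alpha\|u_\alpha\|_{a_\alpha}:\
 h=\sum_\alpha u_\alpha\Big\}.$$
This is a quotient of an $\ell^1$-sum of Banach spaces, continuously embedded
in $L^\infty$ and containing $C^k$. Its embedding in $L^1$ is compact, since
this holds for each $\cS_a$ and $w_\alpha\to\infty$. By Lemma~\ref{maps} and
$w_{(v,n+1)}\le Cw_{(v,n)}$, the operators $P$, $Q_\ep$ and multiplication by
$\chi$ are uniformly bounded on $\B$. From $|u'(x)|\le\|u\|_a/|x-a|$ we also get
$$\|Q_\ep h-h\|_1\le C\ep|\log\ep|\,\|h\| .$$

\subsection{The uniform inequality}

\begin{proposition}\label{LYB}
The operators $H_\ep=(1-\chi)P_\ep$ satisfy (\ref{LY}) on $\B$ for all small
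$\ep\ge0$.
\end{proposition}

Put $K=P(1-\chi)Q_\ep$. Since $H_\ep^{n+1}=(1-\chi)Q_\ep K^nP$, it suffices to
treat $K$. Fix $N$. Let $V_N$ be the finite set of points from which a path of
length less than $N$ leads into $V$. Repeated use of Lemma~\ref{maps} shows that
\begin{equation}\label{crude}
 K^N\hbox{ and }K^{N-1}P(1-\chi)\hbox{ map }\cS_b\hbox{ into }\B
 \hbox{ with norm at most }C_N,\quad\hbox{for }b\in V_N .
\end{equation}
Indeed, after $N$ steps all base points that occur are of the form $a_{(v,n)}$
with $n\le N$.

\begin{lemma}\label{transport}
Let $\delta$ and $\ep$ be small, depending on $N$. Let $v$ be a germ at $a$.
Suppose $u\in\cS_a$ vanishes outside an arc $I\subset B(a,3\delta)$ and
satisfies $|u^{(j)}(x)|\le(|x-a|+\ep)^{-j}$ for $j\le k$. Suppose also that all
pseudo-orbits from $I$ follow $v$ up to time $N-1$ and avoid $J'$ at times
$1,\dots,N-1$. For $\ep>0$ assume $u\in C^k(X)$. Then
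$\|K^{N-1}Pu\|_{f^Nv}\le C/D_N(v)$.
\end{lemma}

\proof The factors $1-\chi$ act trivially. So $K^{N-1}Pu$ is an average of
functions $\hat u=(u/|F'|)\circ F^{-1}$, where $F$ is a composition of $N$
branches of $f$ with translations of size at most $\ep$ between them. Write
$D=D_N(v)$, and let $a'$ be the base point of $f^Nv$. For small $\delta$ and
$\ep$ we have $D/2\le|F'|\le2D$ on $I$, and the higher derivatives of $F$ are
bounded by $C_N$. A translation at time $n$ is amplified by at most
$2D/D_n(v)$. Since $\sum_n\Lambda_n<\infty$, it follows that
$$|F(x)-a'|\le CD\,(|x-a|+\ep).$$
The chain rule gives
$$|\hat u^{(j)}(F(x))|\le CD^{-1-j}(|x-a|+\ep)^{-j}+C_N(|x-a|+\ep)^{1-j}.$$
Hence $\|\hat u\|_{a'}\le C/D+C_N(\delta+\ep)$. As $D\le C_N$, the last term is
at most $1/D$ for small $\delta$ and $\ep$. \qed

\begin{lemma}\label{sing}
Let $\delta$ be small, depending on $N$, and then let $\ep$ be small. If
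$u\in\cS_{a_\alpha}$ is supported in $B(a_\alpha,2\delta)$, then
$\|K^Nu\|\le C\tau_1^Nw_\alpha\|u\|_{a_\alpha}$.
\end{lemma}

\proof Write $a=a_\alpha$, assume $\|u\|_a=1$, and put $\tilde u=Q_\ep u$. This
function is supported in $B(a,3\delta)$ and satisfies the bounds of
Lemma~\ref{maps}(i). We must estimate $K^{N-1}P(1-\chi)\tilde u$.

Suppose first that $a\in V$. Split $(1-\chi)\tilde u$ into its two sides. By
Lemma~\ref{escape}(i), Lemma~\ref{transport} applies to a constant multiple of
each side, with the corresponding germ $v\in\cV$. The image has norm in $\B$ at
most $Cw_{(v,N)}/D_N(v)=C\tau_1^N$. This suffices, since $\inf w_\alpha>0$.

Now let $a\notin V$. The orbit of $a$ never meets $V$, so $a\notin V_N$. Let
$b$ be a nearest point of $V_N$ and $d=|a-b|$. For a large constant $R_N\ge2$
put
$$u_1=\zeta_{a,d/2}\,\tilde u\ \hbox{ if }d>R_N\ep,\qquad
 u_1=0\ \hbox{ otherwise},\qquad u_2=\tilde u-u_1 .$$
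The ball $B(a,d)$ contains no point of $V_N$. So orbits from $B(a,d/2)$ stay at
distance at least $d/C_N$ from $V$ at times $0,\dots,N-1$. If $R_N$ is large
and $d>R_N\ep$, pseudo-orbits from this ball therefore follow the germs at $a$
and avoid $J'$ at these times. Also $u_1$ satisfies the same derivative bounds
as $\tilde u$, up to a factor $C$. With $\alpha=(v,n)$,
Lemma~\ref{transport} bounds the contribution of $u_1$ by
$$C\,w_{(v,n+N)}/D_N(f^nv)=C\tau_1^Nw_\alpha .$$

Next, $\|u_2\|_b\le C_N$. For $d>R_N\ep$ this is (\ref{cut}). For $d\le R_N\ep$
it follows from $|x-b|\le R_N(|x-a|+\ep)$. By (\ref{crude}) the contribution of
$u_2$ is at most a constant $C_N'$, which does not depend on $\alpha$ or
$\delta$. This is enough when $w_\alpha\ge C'_N\tau_1^{-N}$. Only finitely many
indices $\alpha$ remain. Choose $\delta$ so small that $d\ge12\delta$ for all
of them with $a_\alpha\notin V$. For these, $u_2=0$ when $\ep$ is small. \qed

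To handle smooth functions we use the auxiliary norm
$$\|h\|_{(\delta)}=\inf\Big\{\delta^k\|g\|_{C^k}
 +\sum_\alpha w_\alpha\|u_\alpha\|_{a_\alpha}\Big\}.$$
The infimum is over all decompositions $h=g+\sum u_\alpha$ with $u_\alpha$
supported in $B(a_\alpha,\delta)$. Cutting with $\zeta_{a_\alpha,\delta}$ shows
that
\begin{equation}\label{equiv}
 \|h\|_{(\delta)}\le C\|h\|,\qquad \|h\|\le C\delta^{-k}\|h\|_{(\delta)},
\end{equation}
with $C$ independent of $\delta$.

\begin{lemma}\label{smooth}
Given $N$ and $\delta$, for all small $s>0$ and $\ep\ge0$ and all $g\in C^k$,
$$\|K^N(g-Q_sg)\|_{(\delta)}\le C\tau_1^N\delta^k\|g\|_{C^k}.$$
\end{lemma}

\proof Assume $\|g\|_{C^k}=1$ and put $g_1=g-Q_sg$. Then $|g_1^{(k)}|\le2$, and
$|g_1^{(j)}|\le s$ for $j<k$. For small $t$ and $b\in V_N$ we have
$\|\zeta_{b,t}g_1\|_b\le C(t^k+s)$. By (\ref{crude}) and (\ref{equiv}), these
pieces contribute at most $C_N(t^k+s)$ in total. Fix $t$ with
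$C_Nt^k\le\tau_1^N\delta^k$.

The remainder $g_2=(1-\sum_b\zeta_{b,t})g_1$ is supported at distance at least
$t/2$ from $V_N$. Its $k$-th derivative is at most $2+C_{N,t}s$, and its lower
derivatives are at most $C_{N,t}s$. For small $\ep$, $K^Ng_2$ is an average of
images of $g_2$ under the transfer operators of random compositions $F$. Near
the support of $g_2$ each $F$ is smooth, at most $m^N$-to-one, and satisfies
$|F'|\ge1/(2\Lambda_N)$. Therefore
$$\|K^Ng_2\|_{C^k}\le Cm^N\Lambda_N^{k+1}+C_{N,t}\,s\le C\tau_1^N+C_{N,t}\,s $$
by the choice of $k$. Now take $s$ small. \qed

\noindent{\bf Proof} of Proposition~\ref{LYB}. Let $h=g+\sum u_\alpha$ as in
the definition of $\|h\|_{(\delta)}$, and let $s\le\delta$. Write
$$h=Q_sh+(g-Q_sg)+\sum_\alpha(u_\alpha-Q_su_\alpha).$$
The first term has $C^k$ norm at most $C_s\|h\|_1$. Lemma~\ref{smooth} applies
to the second. By Lemma~\ref{maps}(i), Lemma~\ref{sing} applies to each term of
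the sum. With (\ref{equiv}) we obtain
$$\|K^Nh\|_{(\delta)}\le C\tau_1^N\|h\|_{(\delta)}+C_{N,\delta,s}\|h\|_1 ,$$
where $C$ depends on neither $N$ nor $\delta$. Choose $N$ with
$C\tau_1^N\le\tau_0^N$, and then $\delta$ and $s$. Iterate, and return to the
norm $\|\cdot\|$ by (\ref{equiv}). \qed

\subsection{The limit spectrum}

\noindent{\bf Proof} of Theorem~\ref{inside}. By Proposition~\ref{LYB} with
$\ep=0$ and \cite{He}, the resolvent of $P$ on $\B$ is meromorphic in
$\{|z|>\tau_0\}$. This gives the meromorphic extension. Let $\Pi_r$ be the
spectral projection of an eigenvalue $r$ in this region, so that the residue
belonging to $g$ is $\Pi_rg$. Take $\tau_0<\tau<|r|$. Inverting $P^n$ on the
range of $\Pi_r$ and using (\ref{LY}), we get for all $n$
$$\|\Pi_ru\|\le C\tau^{-n}(\tau_0^n\|u\|+\|u\|_1).$$
For $h\in\B$ the functions $u=h-Q_sh$ are bounded in $\B$ and tend to zero in
$L^1$ as $s\to0$. Hence $\Pi_rQ_sh\to\Pi_rh$, and $\Pi_r(C^\infty)$ is the whole
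range of $\Pi_r$. So the eigenvalues on $\B$ in $\{|z|>\tau_0\}$ are exactly
the resonances, with the right multiplicities. The same argument on $\BV$
identifies the resonances in $\{|z|>\theta\}$ with the eigenvalues on $\BV$.

Consider the operator $M_\ep$ of Proposition~\ref{schur}. By
Lemma~\ref{escape}(i), $M_\ep h=\chi P_\ep(1_Jh)$ for $h\in\B_\ep$. The operator
$\chi P_\ep:L^\infty(J)\to\B_\ep$ is uniformly bounded. Indeed, it maps the unit
ball to functions supported in $J'$ whose $j$-th derivatives are
$O(\ep^{-j})$. The restriction $1_J:\B_\ep\to L^\infty(J)$ is uniformly bounded
too. The product in the reverse order is $L_\ep$ on $L^\infty(J)$. After
magnification by $1/\ep$, its kernel converges uniformly to that of $L_*$, so
the operators converge in norm. By (\ref{AB}), the resolvents of $M_\ep$ are
uniformly bounded, for small $\ep$, on closed sets that miss
$\Sigma(L_*)\cup\{0\}$. For the same reason the nonzero eigenvalues of $M_\ep$
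converge to those of $L_*$, with multiplicities.

Now apply Proposition~\ref{schur} as in the proof of Theorem~\ref{main}, with
$Z$ the set of resonances and eigenvalues of $L_*$ in $\{|z|\ge\tau\}$, where
$\tau>\tau_0$. Since $P_\ep$ maps $L^1$ into $C^\infty$, its nonzero
eigenvalues and their multiplicities are the same on $\B$, $\BV$ and $L^1$. The
number $\tau_0>\theta_c$ was arbitrary, so the convergence follows. If $V$
contains no cycle, $L_*$ is nilpotent. \qed

\noindent{\bf Example} 2. Let $f$ map each of the intervals $(0,0.1)$,
$(0.1,0.9)$ and $(0.9,1)$ affinely and increasingly onto $(0,1)$. As a circle
map it has the turning points $0.1$ and $0.9$. Both are mapped to the smooth
fixed point $0$, of slope $10$. So $\theta=0.8$, $\theta_c=0.1$, and there is
no periodic turning point. Polynomials on $(0,1)$ belong to $\cS_0\subset\B$,
and $P$ is triangular on them with eigenvalues
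$$r_j=0.8^{\,j}+2\cdot0.1^{\,j},\qquad j\ge1 .$$
Only $r_1=1$ lies outside the essential spectrum on $\BV$. The nine numbers
$r_2=0.66,\dots,r_{10}\approx0.107$ lie inside it but exceed $\theta_c$. By
Theorem~\ref{inside} each of them is a zero-noise limit of eigenvalues of
$P_\ep$, for every smooth noise density $q$.

\begin{thebibliography}{99}

\bibitem{BV} V. Baladi, M. Viana, {\em Strong stochastic stability and rate of
mixing for unimodal maps}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29} (1996),
483--517.

\bibitem{BY} V. Baladi, L.-S. Young, {\em On the spectra of randomly perturbed
expanding maps}, Comm. Math. Phys. {\bf 156} (1993), 355--385; {\bf 166}
(1994), 219--220.

\bibitem{BKo} P. B\'alint, \'A. Kom\'alovics, {\em ACIM instability of piecewise
expanding maps through the lens of metastability}, arXiv:2609.11704 (2026).

\bibitem{BK97} M. Blank, G. Keller, {\em Stochastic stability versus
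localization in chaotic dynamical systems}, Nonlinearity {\bf 10} (1997),
81--107; arXiv:chao-dyn/9602011.

\bibitem{BK98} M. Blank, G. Keller, {\em Random perturbations of chaotic
dynamical systems. Stability of the spectrum}, Nonlinearity {\bf 11} (1998),
1351--1364; arXiv:chao-dyn/9712016.

\bibitem{BCJ} O. Butterley, G. Canestrari, S. Jain, {\em Discontinuities cause
essential spectrum}, Comm. Math. Phys. {\bf 398} (2023); arXiv:2205.12607.

\bibitem{EG} P. Eslami, P. G\'ora, {\em Stronger Lasota--Yorke inequality for
one-dimensional piecewise expanding transformations}, Proc. Amer. Math. Soc.
{\bf 141} (2013), 4249--4260.

\bibitem{He} H. Hennion, {\em Sur un th\'eor\`eme spectral et son application
aux noyaux lipchitziens}, Proc. Amer. Math. Soc. {\bf 118} (1993), 627--634.

\bibitem{Ka} T. Kato, {\em Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{Ke1} G. Keller, {\em Stochastic stability in some chaotic dynamical
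systems}, Monatsh. Math. {\bf 94} (1982), 313--333.

\bibitem{Ke2} G. Keller, {\em On the rate of convergence to equilibrium in
one-dimensional systems}, Comm. Math. Phys. {\bf 96} (1984), 181--193.

\bibitem{KL} G. Keller, C. Liverani, {\em Stability of the spectrum for
transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28} (1999),
141--152.

\bibitem{Li} Z. Li, {\em W-like maps with various instabilities of acim's},
arXiv:1109.5199 (2011).

\bibitem{LG} Z. Li, P. G\'ora, {\em Instability of isolated spectrum for
W-shaped maps}, arXiv:1110.3528 (2011).

\bibitem{MT} J. Milnor, W. Thurston, {\em On iterated maps of the interval},
Lecture Notes in Math. {\bf 1342}, Springer, 1988, 465--563.

\bibitem{Nu} R. Nussbaum, {\em The radius of the essential spectrum}, Duke
Math. J. {\bf 37} (1970), 473--478.

\end{thebibliography}
\end{document}
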